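\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Uniqueness on rotationally symmetric balls]{Uniqueness of positive harmonic functions on rotationally symmetric balls of nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu and Li [{\em Math. Ann.} {\bf 391} (2025)] classified the positive solutions of
\[
\left\{\begin{array}{ll}
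\Delta u=0 &\text{in } M,\\
u_{\nu}+\lambda u=u^q&\text{on }\partial M,
\end{array}\right.
\]
for $1<q\leq\frac{n}{n-2}$ and $0<\lambda\leq\frac1{q-1}$ when $M$ is the Euclidean unit ball. We extend their theorem to every rotationally symmetric ball of nonnegative scalar curvature, in the range $0<\lambda\leq\frac h{q-1}$, where $h$ is the principal curvature of $\partial M$. This proves Wang's conjecture for all rotationally symmetric balls, under a weaker curvature hypothesis than the conjectured one. At the critical exponent the range is optimal on each such ball: every larger $\lambda$ admits infinitely many positive solutions.
\end{abstract}

\maketitle

\section{Introduction}
Sharp Sobolev trace inequalities on a compact Riemannian manifold $(M^n,g)$ with boundary lead to the problem
\begin{align}\label{eq}
\left\{\begin{array}{ll}
\Delta_g u=0 &\text{in } M,\\
u_{\nu}+\lambda u=u^q&\text{on }\partial M,
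\end{array}\right.
\end{align}
where $\nu$ is the outer unit normal. Throughout the paper
\[
n\geq3,\qquad \beta=\frac{n-2}{2},\qquad p=\frac n{n-2}=1+\frac1\beta.
\]
On the unit ball $B^n\subset\bR^n$ the sharp inequalities are due to Escobar \cite{Esc88} and Beckner \cite{Bec93}. For $q=p$ and $\lambda=\beta$, Escobar \cite{Esc90} showed that the positive solutions of \eqref{eq} are
\begin{align}\label{bubble}
u_{\xi}(x)=\bigg(\frac{n-2}{2}\,\frac{1-|\xi|^2}{1+|\xi|^2|x|^2-2\la \xi,x\ra}\bigg)^{\frac{n-2}{2}},\qquad \xi\in B^n.
\end{align}
Gu and Li \cite{GL25} proved that for all other pairs with $1<q\leq p$ and $0<\lambda\leq\frac1{q-1}$ the positive solution on $B^n$ is constant, as Guo and Wang \cite{GW20} had conjectured. Their theorem is the model case of the following statement.

\begin{conj}[Wang \cite{Wan21}]
Suppose that $\mathrm{Ric}\geq0$ and that the principal curvatures of $\partial M$ are at least $1$. If $1<q\leq p$ and $0<\lambda\leq\frac1{q-1}$, then a positive solution of \eqref{eq} is constant, unless $q=p$, $\lambda=\beta$, $M=\bar B^n$ and $u=u_\xi$.
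\end{conj}

Guo, Hang and Wang \cite{GHW21} verified this under nonnegative sectional curvature when $n\leq8$ and $q\leq\frac{4n}{5n-9}$. In full generality the conjecture is false. This follows from the examples of Sun, Wang and Wang \cite{SWW26}, and Jiang and Sun \cite{JS26} found counterexamples even among convex Euclidean domains. So one would like to know on which manifolds, besides the flat ball, the whole statement survives.

By a \emph{rotationally symmetric ball} we mean a closed $n$-ball with a smooth metric
\[
g=ds^2+\rho(s)^2g_{S^{n-1}},\qquad 0\leq s\leq s_0.
\]
Its boundary is a round sphere of radius $\rho_0=\rho(s_0)$, with all principal curvatures equal to $h=\rho'(s_0)/\rho_0$. Cai \cite{Cai25} extended the theorem of Gu and Li to such balls when $\mathrm{Ric}\geq0$, $h\geq1$ and
\[
\rho'(s_0)>\frac{n-2}{n-1},\qquad 1<q\leq\frac{2(n-1)\rho'(s_0)-(n-2)}{n-2},\qquad 0<\lambda\leq\frac{C(n,q,\rho'(s_0))}{q-1},
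\]
with an explicit $C\in(0,1]$. His range reaches the critical exponent only for flat metrics. We remove these three restrictions, and we replace the Ricci curvature by the scalar curvature $R_g$.

\begin{thm}\label{main thm}
Let $(M^n,g)$ be a rotationally symmetric ball with $R_g\geq0$, and let $u\in C^\infty(M)$ be a positive solution of \eqref{eq}, where
\[
1<q\leq\frac n{n-2},\qquad 0<\lambda\leq\frac h{q-1}.
\]
Then $u\equiv\lambda^{\frac1{q-1}}$, unless $q=p$, $\lambda=\beta h$, $M$ is the Euclidean ball of radius $1/h$, and $u(x)=h^\beta u_\xi(hx)$ for some $\xi\in B^n$.
\end{thm}

\begin{cor}
Wang's conjecture is true on every rotationally symmetric ball.
\end{cor}

At the critical exponent the bound on $\lambda$ cannot be raised on any one of these manifolds.

\begin{thm}\label{sharp thm}
Let $(M^n,g)$ be any rotationally symmetric ball, $q=p$ and $\lambda>\max\{0,\beta h\}$. Then \eqref{eq} has infinitely many smooth positive solutions with distinct values of $\int_{\partial M}u^{p+1}$.
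\end{thm}

Thus, if $R_g\geq0$ and $g$ is not flat, the critical problem with $\lambda>0$ has a unique positive solution \emph{if and only if} $\lambda\leq\frac{n-2}2h$. For a geodesic ball of radius $s_0$ in the unit sphere, this condition is $\lambda\leq\frac{n-2}2\cot s_0$.

We deduce Theorem \ref{main thm} from a result on general boundary nonlinearities.

\begin{thm}\label{general thm}
Let $(M^n,g)$ be a rotationally symmetric ball with $R_g\geq0$. Suppose that $f\in C^1(0,\infty)$ satisfies, for some constant $c\geq0$,
\begin{align}\label{cond f}
(t+c)f'(t)-pf(t)\leq ht+\frac c{\rho_0},\qquad\forall t>0.
\end{align}
If $u\in C^\infty(M)$ is positive and harmonic and $u_\nu=f(u)$ on $\partial M$, then either $u$ is constant, or $M$ is a Euclidean ball and $u+c$ is a multiple of some $u_\xi(\cdot/\rho_0)$.
\end{thm}

For $q<p$, $h>0$ and a non-flat metric, Theorem \ref{general thm} gives uniqueness in an explicit range strictly larger than $\lambda\leq\frac h{q-1}$ (Remark \ref{rmk range}). We do not determine the exact threshold in that case. The sign of $R_g$ matters: Theorem \ref{main thm} fails on every non-flat rotationally symmetric ball with $R_g\leq0$ (Remark \ref{rmk sign}).

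The arguments of \cite{GL25,Cai25} rest on integral identities. Ours is pointwise and does not use their results. We combine moving spheres, as in Li--Zhu \cite{LZ95}, with a two-point maximum principle in the spirit of Andrews--Clutterbuck \cite{AC13}. On $B^n$ and with $c=0$, \eqref{cond f} is the usual monotonicity hypothesis of reflection methods; compare Brezis--Li \cite{BL06}. Two observations take us further. First, the reflections can be applied to $u+c$, and a suitable $c$ yields the sharp subcritical constant. Second, a pair of points that is extremal for inversions is also extremal for rotations. This controls the curvature term without any radial monotonicity of $R_g$.

In Sect.~\ref{sec:2} we split the Dirichlet-to-Neumann map into a conformally covariant part and a curvature part. In Sect.~\ref{sec:3} we estimate both parts at an extremal pair. The constant $c$ is chosen in Sect.~\ref{sec:4}. Theorems \ref{main thm} and \ref{general thm} are proved in Sect.~\ref{sec:5}, and Theorem \ref{sharp thm} in Sect.~\ref{sec:6}.

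\section{A splitting of the Dirichlet-to-Neumann map}\label{sec:2}
\subsection{Preliminary}
Replacing $g$ by $\rho_0^{-2}g$ multiplies $h$ and $u_\nu$ by $\rho_0$. The three theorems are invariant under this change, once solutions of \eqref{eq} are multiplied by $\rho_0^{1/(q-1)}$. So from now on
\[
\rho_0=1.
\]
Take $r=\exp(-\int_s^{s_0}\rho^{-1})$ as radial coordinate. Then $M=\bar B^n$ and $g=w^{\frac4{n-2}}|dx|^2$, where $w=(\rho/r)^\beta$ is smooth, positive and radial. With $\Delta$ the Euclidean Laplacian, we have
\begin{align}\label{w}
-\Delta w=Vw,\qquad V:=\frac{n-2}{4(n-1)}R_g\,w^{\frac4{n-2}},\qquad w(1)=1,\qquad w'(1)=\beta(h-1).
\end{align}
The metrics $g$ and $|dx|^2$ have the same unit normal and induce the same measure on $S^{n-1}$. A function $u$ is $g$-harmonic when $\mathrm{div}(w^2\nabla u)=0$, that is, when $-\Delta(wu)=Vwu$.

\subsection{The curvature part}
For $\phi\in C^\infty(S^{n-1})$, let $u$ be its $g$-harmonic extension and $U$ its Euclidean harmonic extension. Define
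\[
A\phi:=u_\nu,\qquad P\phi:=U_\nu+\beta\phi,\qquad K\phi:=-(wu-U)_\nu.
\]
These operators commute with $O(n)$.

\begin{prop}\label{splitting}
We have
\begin{align}\label{PAK}
P=A+\beta h+K,\qquad K1=\beta(1-h),
\end{align}
and $K$ extends to a compact self-adjoint operator on $L^2(S^{n-1})$. If $R_g\geq0$, then $\phi\geq0$ implies $K\phi\geq0$. In this case $h\leq1$, with equality only if $g$ is Euclidean, and then $K=0$.
\end{prop}
\begin{proof}
By \eqref{w}, $(wu)_\nu=A\phi+\beta(h-1)\phi$, which gives \eqref{PAK}. The function $z=wu-U$ satisfies
\begin{align}\label{z}
-\Delta z=Vwu\quad\text{in }B^n,\qquad z=0\quad\text{on }S^{n-1}.
\end{align}
If $\phi$ is a spherical harmonic of degree $l$, then $u=\varphi_l(r)\phi$ with $|\varphi_l|\leq1$, by the maximum principle. Testing \eqref{z} with $r^l\phi$ gives $K\phi=K_l\phi$, where
\begin{align}\label{Kl}
K_l=\int_0^1Vw\varphi_l\,r^{l+n-1}dr\longrightarrow0\qquad(l\to\infty).
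\end{align}
So $K$ is compact and self-adjoint. If $V\geq0$ and $\phi\geq0$, then $u\geq0$, hence $z\geq0$ and $K\phi=-z_\nu\geq0$. Finally $\varphi_0=1$, so $K_0=\beta(1-h)$ vanishes only if $V\equiv0$, and then $w\equiv1$.
\end{proof}

\section{On the method of moving spheres}\label{sec:3}
In this section $\phi\in C^\infty(S^{n-1})$ is any positive nonconstant function. Put
\[
v:=\phi^{-1/\beta},\qquad Q:=\frac{P\phi}{\phi^p},\qquad
L:=\sup_{x\neq y}\frac{|v(x)-v(y)|}{\sqrt{v(x)v(y)}\,|x-y|}\in(0,\infty),
\]
where $|x-y|$ is the distance in $\bR^n$. Then
\begin{align}\label{two point}
\sqrt{\frac{v(y)}{v(x)}}-\sqrt{\frac{v(x)}{v(y)}}\leq L|x-y|\quad\forall x,y\in S^{n-1},\qquad |\nabla\phi|\leq\beta L\phi.
\end{align}
A maximizing sequence of pairs has a subsequence converging either to two distinct points or to the diagonal. So at least one of the following cases occurs.
\begin{itemize}
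\item[(I)] There are $x_0\neq y_0$ for which the first inequality in \eqref{two point} is an equality. We put $j:=v(y_0)/v(x_0)>1$, so that $\phi(x_0)=j^\beta\phi(y_0)$.
\item[(II)] There are $x_0$ and a unit vector $e\perp x_0$ with $\partial_e\phi(x_0)=\beta L\phi(x_0)$. We put $y_0:=x_0$.
\end{itemize}

\subsection{Comparison by inversions}
\begin{prop}\label{inversion}
In case {\rm(I)}, $Q(x_0)\geq Q(y_0)$. In case {\rm(II)}, $\partial_eQ(x_0)\geq0$. In both cases the inequality is strict unless $\phi$ is a multiple of some $u_\xi$.
\end{prop}
\begin{proof}
\emph{Step 1.} For any $a\in\bR^n$ with $|a|^2=1+L^{-2}$, define on $\bar B^n$
\[
J(x)=\frac1{L^2|x-a|^2},\qquad I(x)=a+J(x)(x-a),\qquad \ell(x)=L^{-2}-|x-a|^2.
\]
The map $I$ is the inversion in the sphere $\{\ell=0\}$, which is orthogonal to $S^{n-1}$. Expanding the squares gives
\begin{gather}
L|x-Ix|=|J^{1/2}-J^{-1/2}|,\qquad 1-|Ix|^2=J\,(1-|x|^2),\label{inv1}\\
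|Ix-y|^2=J(x)\big(|x-y|^2+L^2\ell(x)\ell(y)\big).\label{inv2}
\end{gather}
Write $F^*=J^\beta\,F\circ I$ for the Kelvin transform. It is an involution and preserves harmonic functions on $B^n$. On $S^{n-1}$ we have $J_\nu=J(J-1)$ and $dI(\nu)=J\,\nu\circ I$, so
\begin{align}\label{covariance}
P\phi^*=J^{\beta+1}(P\phi)\circ I.
\end{align}

Let $U$ be the Euclidean harmonic extension of $\phi$, and let $D=U^*-U$. Then $D^*=-D$, and $D=0$ on $\{\ell=0\}$. If $x\in S^{n-1}$ and $\ell(x)\geq0$, then $J(x)\geq1$, and \eqref{two point} and \eqref{inv1} give $v(Ix)/v(x)\leq J(x)$. This says that $D(x)\geq0$.

Let $D_1$ be the Poisson integral of $D\mathbf 1_{\{\ell>0\}}$. Comparing boundary values, we find $D=D_1-D_1^*$. By \eqref{inv1} and \eqref{inv2},
\[
D(x)=\frac{1-|x|^2}{|S^{n-1}|}\int_{S^{n-1}\cap\{\ell>0\}}\Big(|x-y|^{-n}-\big(|x-y|^2+L^2\ell(x)\ell(y)\big)^{-\frac n2}\Big)D(y)\,dy.
\]
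When $\ell(x)\geq0$, the mean value theorem bounds the kernel below by a fixed positive multiple of $\ell(x)\ell(y)$. Hence
\begin{align}\label{hopf}
D\geq\theta\,(1-|x|^2)\,\ell\qquad\text{on }\bar B^n\cap\{\ell\geq0\},
\end{align}
with a constant $\theta\geq0$ that is positive unless $D\equiv0$.

\emph{Step 2.} In case (I) take $a=\frac{jx_0-y_0}{j-1}$. Then
\[
|a|^2-1=\frac{j|x_0-y_0|^2}{(j-1)^2}=L^{-2},\qquad J(x_0)=j,\qquad Ix_0=y_0.
\]
So $\ell(x_0)>0$ and $D(x_0)=0$. Since $\beta p=\beta+1$, \eqref{covariance} and \eqref{hopf} give
\[
\phi(x_0)^p\big(Q(y_0)-Q(x_0)\big)=(P\phi^*-P\phi)(x_0)=D_\nu(x_0)\leq-2\theta\ell(x_0).
\]

\emph{Step 3.} In case (II) take $a=x_0+e/L$. At $x_0$ we have $J=1$, $\partial_eJ=2L$ and $dI(e)=-e$. Thus $\partial_eD(x_0)=2\beta L\phi-2\partial_e\phi=0$. The function $D$ vanishes on $\{\ell=0\}\cap\bar B^n$, whose tangent space at $x_0$ is $e^\perp$. It follows that $\nabla D(x_0)=0$ and that the Hessian $\nabla^2D$ at $x_0$ vanishes on $e^\perp\times e^\perp$. As $D$ is harmonic, also $\nabla^2D(e,e)=0$. At the point $x_0+t(e-x_0)$, with $t>0$ small, \eqref{hopf} therefore reads
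\[
-t^2\nabla^2D(e,x_0)\geq\frac{4\theta}Lt^2+O(t^3).
\]
Differentiating \eqref{covariance} at $x_0$, we obtain
\[
-2\phi^p\partial_eQ=2(\beta+1)LP\phi-2\partial_eP\phi=\partial_e(P\phi^*-P\phi)=\nabla^2D(e,x_0)\leq-\frac{4\theta}L.
\]

\emph{Step 4.} Both inequalities are now proved, and they are strict unless $D\equiv0$. Suppose $D\equiv0$. Then $v(Ix)=J(x)v(x)$ on $S^{n-1}$, so the inequality
\[
\frac{v(y)}{v(x)}+\frac{v(x)}{v(y)}-2\leq2L^2\big(1-\la x,y\ra\big),\qquad x,y\in S^{n-1},
\]
is an equality whenever $y=Ix$. Differentiate it in $x$ at such a pair, and let $\top$ denote the projection onto $x^\perp$. We get
\[
(J-J^{-1})\nabla\log v=2L^2(Ix)^\top=2L^2(1-J)a^\top.
\]
Hence, first where $J\neq1$ and then everywhere by continuity,
\[
\nabla\log v=-\frac{2L^2J}{J+1}\,a^\top=-\frac{a^\top}{|a|^2-\la a,x\ra}.
\]
So $v$ is a multiple of $|a|^2-\la a,x\ra$. Thus $\phi$ is a multiple of $u_\xi$, where $\xi\in B^n$ solves $\frac{2\xi}{1+|\xi|^2}=\frac a{|a|^2}$.
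\end{proof}

\subsection{Comparison by rotations}
At the same points, the curvature part satisfies an inequality in the opposite direction.

\begin{prop}\label{rotation}
Assume $R_g\geq0$ and put $\psi:=K\phi/\phi$. In case {\rm(I)}, $\psi(x_0)\leq\psi(y_0)$. In case {\rm(II)}, $\partial_e\psi(x_0)\leq0$.
\end{prop}
\begin{proof}
In case (I), choose a two-dimensional linear subspace containing $x_0$ and $y_0$. Let $O$ rotate it so that $Ox_0=y_0$, and let $O$ fix its orthogonal complement. Then $|x-Ox|\leq|x_0-y_0|$ for all $x\in S^{n-1}$. By \eqref{two point}, $v\circ O\leq jv$, that is, $\phi\leq j^\beta\phi\circ O$. Since $K$ preserves order and commutes with $O$, we get $K\phi(x_0)\leq j^\beta K\phi(y_0)$. Now divide by $\phi(x_0)=j^\beta\phi(y_0)$.

In case (II), the Killing field $X(x)=\la x,x_0\ra e-\la x,e\ra x_0$ satisfies $|X|\leq1$ and $X(x_0)=e$. By \eqref{two point}, $X\phi\leq\beta L\phi$. So $X(K\phi)=K(X\phi)\leq\beta LK\phi$, which at $x_0$ is the assertion.
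\end{proof}

\section{Choice of the constant $c$}\label{sec:4}
After dividing $u$ by $\lambda^{\frac1{q-1}}$, the boundary condition in \eqref{eq} becomes $u_\nu=f(u)$ with
\begin{align}\label{power}
f(t)=\kappa\,\frac{t^q-t}{q-1},
\end{align}
where $\kappa=(q-1)\lambda$. We allow $0<q\leq1$ in \eqref{power} as well, with $f(t)=\kappa t\log t$ for $q=1$. We choose $c$ so that the tangent line at $t=1$ of the left side of \eqref{cond f} passes through $(0,c)$.

\begin{prop}\label{shift}
Let $0<q\leq p$ and $0<\kappa\leq1$. Put
\[
c:=\frac{(p-q)\kappa}{1+(q-1)\kappa}\geq0,\qquad H(t):=(t+c)f'(t)-pf(t).
\]
Then
\begin{align}\label{tangent}
H(t)\leq\big(\kappa-c(1-\kappa)\big)t+c,\qquad\forall t>0.
\end{align}
Moreover, $H(t)=t+c$ holds on an open interval only if $q=p$ and $\kappa=1$.
\end{prop}
\begin{proof}
From $f(1)=0$, $f'(1)=\kappa$ and $f''(t)=\kappa qt^{q-2}$ we compute
\begin{gather*}
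H(1)=(1+c)\kappa,\qquad H(1)-H'(1)=\kappa\big(p-q-c(q-1)\big)=c,\\
H''(t)=\kappa q(p-q)\,t^{q-3}(t_*-t),\qquad t_*:=\frac{(q-2)\kappa}{1+(q-1)\kappa}<1.
\end{gather*}
The first line shows that the right side of \eqref{tangent} is the tangent line of $H$ at $1$. By concavity, \eqref{tangent} holds for all positive $t\geq t_*$. If $t_*>0$, then $q>2$, $H$ is convex on $[0,t_*]$, and $H(0)=-\frac{c\kappa}{q-1}\leq c$. So \eqref{tangent} holds at both ends of $[0,t_*]$, and hence on the whole interval.

If $H(t)=t+c$ on an open interval, the formula for $H''$ forces $q=p$. Then $c=0$ and $H(t)=\kappa t$, so $\kappa=1$.
\end{proof}

\section{Proofs of Theorems \ref{main thm} and \ref{general thm}}\label{sec:5}
\begin{proof}[Proof of Theorem \ref{general thm}]
Suppose that $u$ is not constant. Then $\phi:=u|_{S^{n-1}}+c$ is positive and nonconstant, and we use the notation of Sect.~\ref{sec:3}. Since $A\phi=f(\phi-c)$, \eqref{PAK} gives
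\[
Q=F(\phi)+\phi^{1-p}\psi,\qquad F(t):=t^{-p}\big(f(t-c)+\beta ht\big).
\]
By \eqref{cond f} and $(p-1)\beta=1$,
\[
t^{p+1}F'(t)=tf'(t-c)-pf(t-c)-ht\leq c(1-h),\qquad\forall t>c.
\]
Let $G(t):=F(t)+t^{1-p}\psi(y_0)$. By Proposition \ref{splitting}, $K\phi\geq\beta(1-h)(c+\min u)\geq0$. So for $t\geq\phi(y_0)$,
\begin{align}\label{G}
t^{p+1}G'(t)\leq c(1-h)-\frac{t\psi(y_0)}\beta\leq c(1-h)-\frac{K\phi(y_0)}\beta\leq-(1-h)\min u\leq0.
\end{align}
Propositions \ref{inversion} and \ref{rotation} now give, in case (I),
\[
0\leq Q(x_0)-Q(y_0)\leq G(\phi(x_0))-G(\phi(y_0))\leq0,
\]
and in case (II),
\[
0\leq\partial_eQ(x_0)\leq G'(\phi(x_0))\,\partial_e\phi(x_0)\leq0.
\]
Thus equality holds throughout. Since $\phi(x_0)>\phi(y_0)$ in case (I) and $\partial_e\phi(x_0)>0$ in case (II), \eqref{G} forces $h=1$. So $g$ is Euclidean by Proposition \ref{splitting}. By Proposition \ref{inversion}, $u+c$ is a multiple of some $u_\xi$ on $S^{n-1}$, and therefore on $\bar B^n$.
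\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
The function $\hat u=\lambda^{-\frac1{q-1}}u$ satisfies $\hat u_\nu=f(\hat u)$ with $f$ as in \eqref{power}, and $0<\kappa\leq h\leq1$. By Proposition \ref{shift}, condition \eqref{cond f} holds. Suppose that $u$ is not constant. By Theorem \ref{general thm}, $g$ is Euclidean and $\phi=\hat u+c$ is a multiple of some $u_\xi$. Then $h=1$, $K=0$, and $F(\phi)=Q$ is constant because $Pu_\xi=u_\xi^p$. So $F'=0$ on the range of $\phi$, which means that $H(t)=t+c$ on the range of $\hat u$. Proposition \ref{shift} gives $q=p$ and $\kappa=1$, hence $c=0$ and $\lambda=\beta$. Now $u$ is a multiple of $u_\xi$ and satisfies the same boundary condition, so $u=u_\xi$.
\end{proof}

\begin{rmk}\label{rmk range}
With $\rho_0=1$ and $R_g\geq0$, the same proof shows that a positive harmonic function with $u_\nu=\kappa\frac{u^q-u}{q-1}$ is constant whenever
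\[
0<q<p,\qquad 0<\kappa\leq1,\qquad \kappa\leq h+\frac{(p-q)\kappa(1-\kappa)}{1+(q-1)\kappa}.
\]
This includes sublinear and logarithmic boundary conditions. If $0<h<1$, it includes values $\kappa>h$.
\end{rmk}

\begin{rmk}\label{rmk sign}
Suppose $R_g\leq0$ and $R_g\not\equiv0$. By \eqref{Kl}, $K_0<0$ and $K_0\leq K_1$. By \eqref{PAK}, the eigenvalue of $A$ on spherical harmonics of degree one is $1+K_0-K_1\leq1<h$. So for $1<q<p$ and $\lambda=\frac h{q-1}$, the quotient $\la\phi,(A+\lambda)\phi\ra/\|\phi\|_{q+1}^2$ has a negative second variation at the constants. Its minimizer gives a nonconstant positive solution of \eqref{eq}, as in \cite[Proposition 1.1]{JS26}.
\end{rmk}

\section{Proof of Theorem \ref{sharp thm}}\label{sec:6}
The idea of placing a large number $k$ of bubbles on a circle comes from Wei--Yan \cite{WY10} and Chen--Wei--Yan \cite{CWY12}; see Wang--Zhao \cite{WZ12} for a boundary problem. In place of a finite-dimensional reduction, we use a mountain pass whose level lies just above the energy of $k$ bubbles.

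\subsection{Preliminary}
Put $N=n-1$ and $\varepsilon=\lambda-\beta h>0$, and note that $\frac2{p+1}=1-\frac1N$. Norms and integrals are over $S^N$ unless indicated. For $\phi\in H^{1/2}(S^N)$ with $g$-harmonic extension $u$, let
\begin{align}\label{E}
E(\phi):=\int_M|\nabla u|_g^2+\lambda\|\phi\|_2^2=\la\phi,(A+\lambda)\phi\ra=\la\phi,P\phi\ra+\varepsilon\|\phi\|_2^2-\la\phi,K\phi\ra.
\end{align}
This is the square of an equivalent norm, and $E(\phi_+)\leq E(\phi)$. We use three known results.
\begin{itemize}
\item[(a)] (\cite{Esc88,Bec93}) $\la\phi,P\phi\ra\geq\cS\|\phi\|_{p+1}^2$, where $\cS=\beta|S^N|^{1/N}$. Also $\int u_\xi^{p+1}=\cS^N$.
\item[(b)] (\cite{Lio85}) If $\phi_m\rightharpoonup0$ in $H^{1/2}$ and $|\phi_m|^{p+1}$ converges weakly to a measure $\omega$, then $\omega$ is a countable sum of atoms of masses $\omega_i$, and $\liminf\la\phi_m,P\phi_m\ra\geq\cS\sum_i\omega_i^{1-1/N}$.
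\item[(c)] (\cite{Alm14}) Let $u_m\geq0$ be a Palais--Smale sequence in $H^1(M)$ for the functional $\frac12\int_M|\nabla u|_g^2+\frac\lambda2\int u^2-\frac1{p+1}\int|u|^{p+1}$. Then, along a subsequence, $\int u_m^{p+1}\to\int u^{p+1}+i\cS^N$ for an integer $i\geq0$ and a nonnegative weak solution $u$ of \eqref{eq} with $q=p$. By \cite{Che84} and the maximum principle, $u$ is either zero or smooth and positive.
\end{itemize}

For $k\geq3$, consider the group generated by the rotation through $2\pi/k$ in the $(x_1,x_2)$-plane and by $x\mapsto(x_1,-x_2,\dots,-x_n)$. Below, ``invariant'' refers to this group. Let $Z=\{z_1,\dots,z_k\}$ be the orbit of $(1,0,\dots,0)$, and let $d=\mathrm{dist}(\cdot,Z)$. There is $d_0>0$ such that every point with $0<d<d_0$ has an orbit of $2k$ points. Set
\[
\cM:=\{\phi\in H^{1/2}\text{ invariant}:\ \|\phi_+\|_{p+1}=1\},\qquad
\mu(\phi):=\int d\,\phi_+^{p+1},\qquad \cS_k:=k^{1/N}\cS.
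\]

\subsection{A barrier around $k$ bubbles}
In this subsection $k$ is fixed, and constants may depend on it.

\begin{prop}\label{barrier}
There is $\tau>0$ such that $E\geq\cS_k$ on $\cM\cap\{\mu\leq\tau\}$ and $\inf_{\cM\cap\{\mu=\tau\}}E>\cS_k$.
\end{prop}
\begin{proof}
Since $E(\phi_+)\leq E(\phi)$, it suffices to consider $\phi\geq0$.

\emph{Step 1.} Choose smooth $\chi_0,\dots,\chi_k\geq0$ with $\sum_{i=0}^k\chi_i^2=1$, such that $\chi_1,\dots,\chi_k$ have disjoint supports, are permuted by the rotation, and satisfy $\chi_i=1$ near $z_i$. The Poisson formula gives
\[
\la\psi,P\psi\ra=\beta\|\psi\|_2^2+\frac1{|S^N|}\iint\frac{(\psi(x)-\psi(y))^2}{|x-y|^n}.
\]
Hence $\sum_{i=0}^k\la\chi_i\psi,P(\chi_i\psi)\ra=\la\psi,(P+T)\psi\ra$, where $T$ has kernel
\[
\frac1{|S^N|}\sum_{i=0}^k\frac{(\chi_i(x)-\chi_i(y))^2}{|x-y|^n}=O(|x-y|^{1-N}).
\]
In particular $T$ is compact on $L^2$. As $p\leq3$, we have $\sum_{i\geq1}\chi_i^{p+1}=(1-\chi_0^2)^{\frac{p+1}2}\geq1-2\chi_0^2$. So for invariant $\psi$ with $\|\psi\|_{p+1}=1$, H\"older's inequality gives
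\[
\sum_{i\geq1}\|\chi_i\psi\|_{p+1}^2=k^{\frac1N}\Big(\int\sum_{i\geq1}|\chi_i\psi|^{p+1}\Big)^{1-\frac1N}
\geq k^{\frac1N}\Big(1-2\|\chi_0\psi\|_{p+1}^2\|\psi\|_{L^{p+1}(\mathrm{supp}\chi_0)}^{p-1}\Big).
\]
Apply (a) to each of $\chi_0\psi,\dots,\chi_k\psi$. We conclude that every invariant $\psi$ with
\begin{align}\label{small}
2k^{\frac1N}\|\psi\|_{L^{p+1}(\mathrm{supp}\chi_0)}^{p-1}\leq\|\psi\|_{p+1}^{p-1}
\end{align}
satisfies
\begin{align}\label{local}
E(\psi)\geq\cS_k\|\psi\|_{p+1}^2+\varepsilon\|\psi\|_2^2-\la\psi,(K+T)\psi\ra.
\end{align}

\emph{Step 2.} Let $\Pi$ be the projection onto spherical harmonics of degree at most $l$. Fix $l$ so large that $\la\psi,(K+T)\psi\ra\leq\frac\varepsilon2\|\psi\|_2^2$ on $\ker\Pi$. Points have zero $H^1$-capacity in $S^N$, because $N\geq2$. So for every $\sigma\in(0,1)$ there is a smooth invariant $\eta:S^N\to[0,1]$ with $\eta=1$ near $Z$ and $\|\eta\|_{H^1}\leq\sigma$. For $0\leq\phi\in\cM$ put
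\[
\zeta=(1-\eta)\Pi\phi,\qquad\psi=\phi-\zeta.
\]
Then $\|\zeta\|_\infty\leq C\|\phi\|_2$ and $\|\zeta-\Pi\phi\|_{H^1}\leq C\sigma\|\phi\|_2$, with $C$ independent of $\sigma$. The operator $A$ is nonnegative, commutes with $\Pi$, and is bounded from $H^1$ to $L^2$. Therefore
\begin{align*}
E(\phi)-E(\psi)=\la2\phi-\zeta,(A+\lambda)\zeta\ra&\geq\lambda\|\Pi\phi\|_2^2-C\sigma\|\phi\|_2^2,\\
\varepsilon\|\psi\|_2^2-\la\psi,(K+T)\psi\ra&\geq\frac\varepsilon2\|\phi-\Pi\phi\|_2^2-C\sigma\|\phi\|_2^2.
\end{align*}
Fix $\sigma$ so that the right sides add up to at least $2\gamma\|\phi\|_2^2$, with $\gamma>0$.

As $\mu(\phi)\to0$, the function $\phi$ tends to zero in $L^{p+1}$ outside every neighborhood of $Z$, and hence $\|\phi\|_2\to0$. So $\psi$ satisfies \eqref{small} when $\mu(\phi)$ is small. By the convexity of $\|\cdot\|_{p+1}^2$,
\[
\|\psi\|_{p+1}^2\geq1-2\int\phi^p\zeta\geq1-C\|\phi\|_2^2\Big(\int_{\{\eta<1\}}\phi^{2p-2}\Big)^{1/2}.
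\]
The last integral tends to zero with $\mu(\phi)$, since $2p-2\leq p+1$. Together with \eqref{local}, this yields $\tau\in(0,\frac{d_0}{2k})$ such that
\begin{align}\label{improved}
E(\phi)\geq\cS_k+\gamma\|\phi\|_2^2\qquad\text{whenever }\mu(\phi)\leq\tau.
\end{align}

\emph{Step 3.} Suppose that $0\leq\phi_m\in\cM$, $\mu(\phi_m)=\tau$ and $E(\phi_m)\to\cS_k$. By \eqref{improved}, $\phi_m\to0$ in $L^2$. By (b), a subsequence of $\phi_m^{p+1}$ converges to an invariant atomic probability measure $\omega$ with
\[
\int d(x)\,\omega(dx)=\tau,\qquad\sum_i\omega_i^{1-1/N}\leq k^{1/N}.
\]
Atoms in $Z$ have mass at most $\frac1k$. Atoms with $0<d<d_0$ have mass at most $\frac1{2k}$ by invariance, and those with $d\geq d_0$ have mass at most $\frac\tau{d_0}<\frac1{2k}$. Thus
\[
\sum_i\omega_i^{1-1/N}\geq k^{1/N}\omega(Z)+(2k)^{1/N}\big(1-\omega(Z)\big).
\]
This forces $\omega(Z)=1$, which contradicts $\tau>0$.
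\end{proof}

\subsection{A path across the barrier}
Let $\delta_k=k^{-\frac N{N-1}}$. For $0<\delta\leq\delta_k$ put
\[
w_i=u_{(1-\delta)z_i}\big|_{S^N},\qquad W=\sum_{i=1}^kw_i,\qquad\Phi_\delta=\frac W{\|W\|_{p+1}}\in\cM.
\]

\begin{prop}\label{path}
As $k\to\infty$, $\sup_{0<\delta\leq\delta_k}E(\Phi_\delta)^N\leq k\cS^N+o(1)$. For each large $k$,
\[
E(\Phi_{\delta_k})<\cS_k,\qquad\limsup_{\delta\to0}E(\Phi_\delta)\leq\cS_k,\qquad\lim_{\delta\to0}\mu(\Phi_\delta)=0.
\]
\end{prop}
\begin{proof}
In this proof constants are independent of $k$ and $\delta$, and $o(1)\to0$ as $k\to\infty$, uniformly in $\delta$. We have $w_i\asymp\delta^\beta(\delta+|x-z_i|)^{1-N}$, where $2\beta=N-1$. For $i\geq2$, let $d_i=|z_1-z_i|\geq\frac4k\geq\delta$. Then
\begin{align}\label{integrals}
\int w_1^2\leq C\delta\log\frac1\delta,\qquad
\int w_1w_i\leq C\delta^{N-1}d_i^{2-N}\log\frac4{d_i},\qquad
\int w_1^pw_i\asymp\Big(\frac\delta{d_i}\Big)^{N-1}.
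\end{align}
The first bound follows in polar coordinates, and the second from $w_i\leq C\delta^\beta|x-z_i|^{1-N}$. In the third, the set $\{|x-z_1|\leq\delta\}$ gives the lower bound. For the upper bound, $\{|x-z_i|\geq d_i/2\}$ contributes at most $C\delta^\beta d_i^{1-N}\int w_1^p\leq C(\delta/d_i)^{N-1}$, and its complement contributes at most $C(\delta/d_i)^N$.

The sum $\Sigma=\sum_{i\geq2}d_i^{1-N}$ is comparable to $k^{N-1}$ if $N\geq3$, and to $k\log k$ if $N=2$. In both cases $k=o(\Sigma)$. Separating the terms with $d_i$ below a small fixed number, we see that $\sum_{i\geq2}d_i^{2-N}\log\frac4{d_i}=o(\Sigma)$. Put
\[
b:=\cS^{-N}\sum_{i\geq2}\int w_1^pw_i\asymp\delta^{N-1}\Sigma,
\]
so that $b\leq Ck^{-1}\log k=o(1)$. By \eqref{E}, \eqref{integrals} and $Pw_i=w_i^p$,
\[
E(W)\leq\la W,PW\ra+C\|W\|_2^2\leq k\cS^N\Big(1+(1+o(1))b+C\delta\log\frac1\delta\Big).
\]
By convexity, $W^p\geq w_i^p+pw_i^{p-1}(W-w_i)$. Multiplying by $w_i$ and summing gives
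\[
\int W^{p+1}\geq k\cS^N(1+pb).
\]
Since $p(N-1)=N+1$, we obtain for large $k$
\[
E(\Phi_\delta)^N=\frac{E(W)^N}{(\int W^{p+1})^{N-1}}\leq k\cS^N\exp\Big(-\frac b2+C\delta\log\frac1\delta\Big).
\]
Now $k\delta_k\log\frac1{\delta_k}\to0$, while $b\geq\frac1{Ck}$ at $\delta=\delta_k$. This proves the three assertions about $E$. For fixed $k$, the measure $\Phi_\delta^{p+1}$ concentrates on $Z$ as $\delta\to0$, so $\mu(\Phi_\delta)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp thm}]
Fix a large $k$, and take $\tau$ from Proposition \ref{barrier}. Since $E(\Phi_{\delta_k})<\cS_k$, we have $\mu(\Phi_{\delta_k})>\tau$. Choose $\delta$ so small that $\mu(\Phi_\delta)<\tau$ and $E(\Phi_\delta)<\inf_{\cM\cap\{\mu=\tau\}}E$. Let $E_k$ be the infimum of $\max E$ over all paths in $\cM$ from $\Phi_\delta$ to $\Phi_{\delta_k}$. Every such path meets $\{\mu=\tau\}$. So $E_k$ exceeds the values of $E$ at both endpoints, and Propositions \ref{barrier} and \ref{path} give
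\begin{align}\label{level}
0<E_k^N-k\cS^N\longrightarrow0\qquad(k\to\infty).
\end{align}

The mountain pass lemma on the complete $C^2$ manifold $\cM$ provides $\phi_m\in\cM$ and $t_m\in\bR$ with
\[
E(\phi_m)\to E_k,\qquad(A+\lambda)\phi_m-t_m(\phi_m)_+^p\to0\quad\text{in }H^{-1/2}.
\]
Here invariant test functions suffice, because the left side is invariant. Testing with $\phi_m$ shows that $t_m\to E_k$. The functions $\tilde\phi_m=t_m(A+\lambda)^{-1}(\phi_m)_+^p$ are nonnegative by the maximum principle, and $\tilde\phi_m-\phi_m\to0$ in $H^{1/2}$. So the $g$-harmonic extensions $u_m$ of $E_k^\beta\tilde\phi_m$ form a Palais--Smale sequence as in (c), with $\int u_m^{p+1}\to E_k^N$. We obtain a nonnegative solution $u^{(k)}$ of \eqref{eq} such that
\[
\int\big(u^{(k)}\big)^{p+1}\equiv E_k^N-k\cS^N\pmod{\cS^N\mathbb Z}.
\]
By \eqref{level}, these integrals take infinitely many nonzero values as $k\to\infty$. The corresponding solutions are smooth and positive.
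\end{proof}

\end{document}
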